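\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\rem}[1]{\medskip\noindent{\sc Remark #1.}\ }
\def\e{\varepsilon}
\def\la{\lambda}
\def\k{\kappa}
\def\ga{\gamma}
\def\I{{\cal I}}
\def\E{{\cal E}}
\def\HH{{\cal H}}
\begin{document}

\begin{center}
{\large Sharp uniform estimates of the density of the Brownian hitting time\\ of a disc and of an arbitrary compact set in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it key words}: Brownian hitting time, asymptotic expansion, logarithmic capacity, equilibrium measure, Laplace inversion

\noindent{\it AMS Subject classification}: Primary 60J65, Secondary 60J45, 31A15.

\begin{abstract}
The density at time $t$ of the first hitting time of a disc by planar Brownian motion is determined up to a relative error $O(1/t)$, uniformly in the starting point. The order of this error is exact. The result holds for every non-polar compact set, with constants that do not depend on the set, apart from an exponentially small term that is needed for starting points near the set. Complete uniform expansions in inverse powers of logarithms follow. They involve the set only through its capacity and its Green function.
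\end{abstract}

\section{Introduction}

Let $B_t$ be a standard Brownian motion in the plane, with law $P_x$ when $B_0=x$. For a non-polar compact set $A$ put $\sigma_A=\inf\{t>0:B_t\in A\}$ and
$$q_A(x,t)=P_x[\sigma_A\in dt]/dt\qquad(x\notin A,\ t>0).$$
We look for a formula for $q_A$ whose relative error is of order $1/t$ wherever the motion starts. Throughout, $\lg$ is the natural logarithm, $\ga$ is Euler's constant, $x^2=|x|^2$, $\vee$ denotes the maximum, and $p_t(x)=(2\pi t)^{-1}e^{-x^2/2t}$.

For the disc of radius $a$, Uchiyama \cite{U1} showed that the leading term for $x^2\ll t$ is $2\lg(|x|/a)\,\k W(\k t)$, where
\begin{equation}\label{W}
\k=\frac{2e^{-2\ga}}{a^2},\qquad W(s)=\int_0^\infty\frac{e^{-su}\,du}{[\lg u]^2+\pi^2}.
\end{equation}
For $x^2\asymp t$ he gave a second formula, with relative error $O((\lg t)^{-2})$. Byczkowski, Ma{\l}ecki and Ryznar \cite{BMR} obtained two-sided bounds for all $x,t$, and a precise formula for $|x|/t\to\infty$. In \cite{U2} Uchiyama sharpened the first formula of \cite{U1} near the circle and found the leading term uniformly for $|x|>a$. The relative error in that uniform result is $O(1/\lg t)$ for $|x|\le\sqrt t$, $O(1/\lg(t/|x|))$ for $\sqrt t<|x|=o(t)$, $o(1)$ for $|x|\asymp t$, and $O(t/|x|)$ beyond. Expansions of all orders are known for a fixed starting point; see \cite{Ch} and its references.

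For general $A$ the tail of $\sigma_A$ was found by Hunt \cite{H}, and the density was studied by Uchiyama \cite{U3}. He obtained the leading term for $|x|=O(t)$, with errors of the orders just listed, and left the term containing the logarithmic capacity unidentified. For $|x|/t\to\infty$ he proved a weak limit theorem for the suitably weighted hitting distribution, under a regularity condition on $A$.

Let $\mu$ be the equilibrium probability measure of $A$ and $a$ its logarithmic capacity, and define $\k$ by (\ref{W}). The Green function with pole at infinity is
$$e_A(x)=\int\lg(|x-y|/a)\,\mu(dy).$$
{\it We place the origin at the barycentre of $\mu$} and put $R=\max_{y\in A}|y|$, so that $a\le R$. For $w>0$ let $\mu_w$ be the $\frac12w^2$-equilibrium measure of $A$, that is, the measure on $A$ with
\begin{equation}\label{muw}
E_x\big[e^{-w^2\sigma_A/2}\big]=\frac1\pi\int K_0(w|x-y|)\,\mu_w(dy)\qquad(x\in{\bf R}^2).
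\end{equation}
Here $K_\nu$, and later $I_0,J_0,Y_0$, are the usual Bessel functions. We use the variables
$$v=\frac{|x|}t,\quad \xi=\frac{|x|}{\sqrt t},\quad b=\lg\frac{|x|}a,\quad \la=\lg\frac{2e^{-\ga}}{av},\quad T=\lg(\k t),$$
and the following function, which does not depend on $A$:
\begin{equation}\label{Theta}
\Theta(\xi,\la)=\frac{\la e^{\xi^2/2}}{\pi i}\int_{\xi-i\infty}^{\xi+i\infty}\frac{K_0(\xi\zeta)\,e^{\zeta^2/2}}{\la-\lg(\zeta/\xi)}\,\zeta\,d\zeta\qquad(\xi,\la>0).
\end{equation}
It equals $1+O((\xi\la)^{-2})$ for $\xi,\la\ge1$. The constants $C_0,C,c,\e$, and those implied by $O$ and $\asymp$, are positive and absolute; in particular they do not depend on $A$. Those implied by $O_N$ depend on $N$ only.

\begin{Thm}\label{thm1}
For all $|x|\ge2R$ and $t>0$ with $t\vee R|x|\ge C_0R^2$,
\begin{equation}\label{main}
q_A(x,t)=\frac{e_A(x)}{\lg(|x|/a)}\,\Theta(\xi,\la\vee1)\int p_t(x-y)\,\mu_v(dy)\,\bigg[1+O\bigg(\frac{R^2}{t\vee R|x|}\bigg)\bigg].
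\end{equation}
\end{Thm}

\rem{1} For the disc we may take for $A$ the circle $|y|=a$. Then $e_A(x)=b$, and $\mu_v$ is uniform with mass $\pi/(I_0(av)K_0(av))$. So (\ref{main}) reads
\begin{equation}\label{disc}
q_A(x,t)=\frac{e^{-(x^2+a^2)/2t}}{2t\,K_0(a|x|/t)}\,\Theta(\xi,\la\vee1)\bigg[1+O\bigg(\frac{a^2}{t\vee a|x|}\bigg)\bigg].
\end{equation}
The order of the error is attained both as $t\to\infty$ and as $t\downarrow0$; see Appendix (C). In the extreme range $|x|/a\gg(t/a^2)^2$, Lemma 4 of \cite{BMR} is finer than (\ref{disc}).

\medskip
The next theorem covers the starting points with $|x|<2R$. Let $\tau'$ be the exit time from $\{|y|<2R\}$ and $\tau=\tau'\wedge\sigma_A$ the smaller of $\tau'$ and $\sigma_A$. Put $q^\circ_A(x,t)=P_x[\sigma_A\in dt,\ \sigma_A<\tau']/dt$, which is zero for $|x|\ge2R$.

\begin{Thm}\label{thm2}
For $t\ge C_0R^2$ and all $x\notin A$ with $|x|\le\sqrt t$,
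\begin{equation}\label{near}
q_A(x,t)=2e_A(x)\,\k W(\k t)\bigg[1+O\bigg(\frac{R^2+x^2}t\bigg)\bigg]+q_A^\circ(x,t),
\end{equation}
and $0\le q_A^\circ(x,t)\le CR^{-2}e^{-ct/R^2}P_x[\tau>R^2]$.
\end{Thm}

\rem{2} Outside a disc $P_x[\tau>R^2]\le E_x\tau/R^2\le C\lg(|x|/a)$, so $q_A^\circ$ is absorbed by the error term. One then recovers Theorem 1 of \cite{U1} for $|x|\le\sqrt t$, in the sharpened form of \cite{U2}. In general $q^\circ_A$ cannot be dropped: inside a circle $e_A=0$ and $q_A=q_A^\circ$.

\medskip
When $Rv$ is small, $\mu_v$ can be eliminated. Put $S(y)=\pi Y_0(y)-2\lg(e^\ga y/2)J_0(y)$ and
\begin{equation}\label{qstar}
q^*(x,t)=\int_0^\infty\frac{2bJ_0(|x|\sqrt{2u})+S(|x|\sqrt{2u})}{[\lg(u/\k)]^2+\pi^2}\,e^{-tu}\,du.
\end{equation}
This is the auxiliary function $q_x(t)$ of \cite{U1} for the disc of radius $a$.

\begin{Thm}\label{thm3}
For $t\ge C_0R^2$ and $2R\le|x|\le\e t/R$,
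\begin{equation}\label{cap}
q_A(x,t)=\frac{e_A(x)}{\lg(|x|/a)}\,q^*(x,t)\bigg[1+O\bigg(\frac{R^2}t+\frac{R^2x^2}{t^2}\bigg)\bigg].
\end{equation}
In the same range, for every $N\ge1$,
\begin{align}
q^*(x,t)&=\frac{e^{-x^2/2t}}{2t\la}\bigg[\sum_{n=0}^{N-1}\frac{c_n}{\la^n}+O_N\bigg(\frac1{(\xi\la)^N}\bigg)\bigg]&&\mbox{if }x^2\ge t,\label{exp1}\\
q^*(x,t)&=\frac{b}{tT^2}\bigg[\sum_{n=0}^{N-1}\frac{\tilde c_n}{T^n}+O_N\bigg(\frac1{T^N}\bigg)\bigg]&&\mbox{if }x^2\le t.\label{exp2}
\end{align}
The coefficients are given by
\begin{gather}
\sum_{n=0}^\infty c_n\frac{(-2\beta)^n}{n!}=\frac1{\Gamma(\beta)}\int_0^\infty y^{\beta-1}\Big(1+\frac{2y}{\xi^2}\Big)^{-\beta}e^{-y}dy\qquad(\beta>0),\label{gen}\\
\tilde c_n=\frac1\pi\int_0^\infty\Big[2J_0(\xi\sqrt{2y})+b^{-1}S(\xi\sqrt{2y})\Big]\,\Im\big[(\lg y+i\pi)^{n+1}\big]\,e^{-y}dy.\nonumber
\end{gather}
In particular $c_0=1$, $c_1=0$ and $c_2=-\frac12\int_0^\infty y^{-1}e^{-y}\lg(1+2y/\xi^2)\,dy$.
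\end{Thm}

\rem{3} Integration of (\ref{cap}) in time gives, for $2R\le|x|\le\sqrt t$ and $t\ge C_0R^2$,
$$P_x[\sigma_A>t]=\frac{e_A(x)}b\int_t^\infty q^*(x,s)\,ds+O\bigg(\frac{R^2b}{tT^2}\bigg).$$
The error in Theorem 3 of \cite{U1} is, by contrast, a power of $1/\lg t$.

\rem{4} The formulae (\ref{hunt}) and (\ref{mum}) below are classical; see \cite{H,Sp,PS}. What we exploit is that the time derivative of the kernel in (\ref{hunt}) is positive well outside the parabolic region, so that no knowledge of the shape of $A$ is needed there. Lemma \ref{low} is a low energy expansion of the kind proved for the resolvent by Christiansen and Datchev \cite{CD}; we give a direct proof because we need absolute constants. The approximation of a connected set by the disc of equal capacity was considered, for hitting probabilities, by Schenker \cite{Sc}.

\medskip
Theorem \ref{thm1} is proved in Section 2, and Theorems \ref{thm2} and \ref{thm3} in Section 3. The Appendix contains the facts about $\Theta$ and $q^*$ that these proofs use, and the proof of sharpness.

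\section{Proof of Theorem \ref{thm1}}

By scaling we let $R=1$ from now on, and we put $\ell=-\lg a\ge0$. The constant $\e$ is chosen small, and then $C_0$ large. For $\Re w>0$ write
$$z=\tfrac12w^2,\qquad L=\lg(2e^{-\ga}/w),\qquad g=L+\ell=\lg(\sqrt{2\k}/w).$$
Thus $\la$ is the value of $g$ at $w=v$, and $g$ vanishes only at $\sqrt{2\k}>1$. For the functions $F(w)$ occurring below put
$$\I F=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}F(w)\,e^{tw^2/2}\,w\,dw\qquad(0<\rho<\sqrt{2\k}\,).$$
This does not depend on $\rho$, by Cauchy's theorem.

Let $|x|\ge2$ and $\Delta=e_A(x)-b$. Expand $\lg|1-y/x|$ in complex notation. The linear term integrates to zero because $\mu$ is centred, and so
\begin{equation}\label{Delta}
|\Delta|\le x^{-2},\qquad e_A(x)\asymp b\asymp1+\ell+\lg|x|.
\end{equation}

\subsection{The case $|x|\ge\e t$}

Define a measure on $[0,\infty)\times A$ by
$$m(ds\,dy)=\int_{{\bf R}^2}P_{x'}[\sigma_A\in ds,\ B_{\sigma_A}\in dy]\,dx'.$$
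The mass of $[0,s]\times A$ is the mean area of a Wiener sausage, and is at most $C(1+s)$. By Hunt's theorem (\cite{H}; \cite[Chapter 2]{PS}), $E_x[p_{t-\sigma_A}(B_{\sigma_A}-x');\sigma_A<t]$ is symmetric in $x,x'$, as is the transition density of the killed process. Integration over $x'$ gives
\begin{equation}\label{hunt}
P_x[\sigma_A<t]=\int p_{t-s}(x-y)\,m(ds\,dy),
\end{equation}
where $p_s=0$ for $s\le0$. For $x\notin A$ we may differentiate under the integral sign, so $q_A$ exists and is continuous. Taking Laplace transforms in (\ref{hunt}) yields (\ref{muw}) with
\begin{equation}\label{mum}
\mu_w(dy)=z\int_{s\ge0}e^{-zs}m(ds\,dy).
\end{equation}

For a Borel set $E\subset A$ put $M(s)=m([0,s]\times E)$. The Markov property and the symmetry of the killed process give
$$M(s+h)-M(s)=\int P_{x'}[\sigma_A>s]\,P_{x'}[\sigma_A\le h,\ B_{\sigma_A}\in E]\,dx',$$
which is non-increasing in $s$. So $M$ is concave and non-negative, and $zM(s/z)$ is non-decreasing in $z$. Since $\mu_w(E)=\int_0^\infty e^{-s}zM(s/z)\,ds$, we have
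\begin{equation}\label{mono}
\mu_{w'}\le\mu_w\qquad(0<w'\le w).
\end{equation}

\begin{Lem}\label{far}
If $|x|\ge4$ and $x^2\ge2t>0$, then
$$q_A(x,t)=\int p_t(x-y)\,\mu_v(dy)\,\bigg[1+O\bigg(\frac1{|x|}+\frac t{x^2}\bigg)\bigg].$$
\end{Lem}

\pf Put $z=v^2/2$, $\alpha=zt=x^2/2t\ge1$ and $\delta=1/|x|+1/\alpha$. For $y\in A$ the ratio $\beta=|x-y|^2/x^2$ is at least $\frac12$ and equals $1+O(\delta)$. With $\theta=s/t$,
$$F(s):=\frac{\partial_tp_{t-s}(x-y)}{z\,p_t(x-y)}=\bigg[\frac\beta{(1-\theta)^3}-\frac1{\alpha(1-\theta)^2}\bigg]\exp\bigg(-\frac{\beta\alpha\theta}{1-\theta}\bigg)\qquad(s<t),$$
and $F(s)=0$ for $s\ge t$. We claim that
\begin{equation}\label{Fs}
|F(s)-e^{-zs}|\le C\delta e^{-zs/8}\qquad(s\ge0).
\end{equation}

Let $\theta\le\frac12$. Since $\theta=zs/\alpha\le\delta zs$, the bracket is $1+O(\delta(1+zs))$. The exponent is $-zs+O(\delta zs(1+zs))$ and is at most $-zs/2$. This gives (\ref{Fs}).

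Let $\theta>\frac12$. Then $e^{-zs}\le C\alpha^{-1}e^{-zs/8}$. If moreover $\theta<1$, put $Y=\theta/(1-\theta)\ge1$; then
$$|F(s)|\le C(1+Y)^3e^{-\alpha Y/2}\le Ce^{-\alpha/4}\le C\alpha^{-1}e^{-zs/8}.$$
So (\ref{Fs}) holds in all cases.

Multiply (\ref{Fs}) by $zp_t(x-y)$ and integrate against $m$. By (\ref{hunt}) and (\ref{mum}),
$$\bigg|q_A(x,t)-\int p_t(x-y)\mu_v(dy)\bigg|\le C\delta\int p_t(x-y)\,\mu_{v/\sqrt8}(dy),$$
and (\ref{mono}) finishes the proof.\qed

Suppose now that $|x|\ge\e t$ and $t\vee|x|\ge C_0$. Then $|x|$ and $\xi$ are large, and $|x|^{-1}+\xi^{-2}=O(1/(t\vee|x|))$. By (\ref{Delta}) and Lemma \ref{LA}, the first two factors in (\ref{main}) are $1+O(x^{-2})$ and $1+O(\xi^{-2})$. Hence Lemma \ref{far} proves (\ref{main}) in this case.

\subsection{The measures $\mu_w$ for complex $w$}

Consider the complex linear span of the finite positive measures on $A$ of finite logarithmic energy. On it define, for $\Re w>0$, the bilinear form
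$$\E_w(\nu,\nu')=\iint K_0(w|y-y'|)\,\nu(dy)\nu'(dy')=\frac1{2\pi}\int\frac{\hat\nu(k)\hat\nu'(-k)}{w^2+|k|^2}\,dk.$$
Let $\HH$ be the completion for the norm $\|\nu\|=\E_1(\nu,\bar\nu)^{1/2}$. It is a closed subspace of $H^{-1}({\bf R}^2)$ whose elements are supported in $A$. We write $\nu(f)$ for the action of $\nu$ on $f$, and $\|f\|_{C^1}$ for the $C^1$ norm on $\{|y|\le\frac32\}$.

For $w>0$ the potential (\ref{muw}) is bounded and equals $1$ on $A$ outside a polar set. Measures of finite energy do not charge polar sets, so $\mu_w\in\HH$ and
\begin{equation}\label{var}
\E_w(\mu_w,\nu)=\pi\,\nu(1)\qquad(\nu\in\HH).
\end{equation}
We have $K_0(r)\ge c(1-\lg r)$ for $0<r\le2$, and every probability measure on $A$ has logarithmic energy at least $\ell$. Hence $\pi\mu_1(A)=\|\mu_1\|^2\ge c(1+\ell)\mu_1(A)^2$, which gives $\|\mu_1\|^2\le C/(1+\ell)$. Multiplication by $f$ is an operator on $\HH$ of norm at most $C\|f\|_{C^1}$, and $\pi\nu(f)=\E_1(\mu_1,f\nu)$. Therefore
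\begin{equation}\label{pair}
|\nu(f)|\le C(1+\ell)^{-1/2}\|f\|_{C^1}\|\nu\|\qquad(\nu\in\HH).
\end{equation}

\begin{Lem}\label{apriori}
For $\Re w>0$, equation (\ref{var}) has a unique solution $\mu_w\in\HH$, which is holomorphic in $w$. For $|x|\ge2$ the function $\Phi(w)=\pi^{-1}\mu_w(K_0(w|x-\cdot|))$ satisfies
\begin{equation}\label{Phi}
|\Phi(w)|\le\frac C{1+\ell}\,\frac{(1+|w|)^4}{\Re w}\,e^{-(|x|-3/2)\Re w}.
\end{equation}
Moreover $q_A(x,t)=\I\Phi$, where any $\rho>0$ may be used.
\end{Lem}

\pf We have
$$\Re\frac w{w^2+|k|^2}=\frac{(|w|^2+|k|^2)\Re w}{|w^2+|k|^2|^2}\ge\frac{\Re w}{(1+|w|^2)(1+|k|^2)}.$$
So $w\E_w(\nu,\bar\nu)$ is coercive. The Lax--Milgram lemma gives existence, uniqueness and holomorphy, together with $\|\mu_w\|\le|w|(1+|w|^2)\|\mu_1\|/\Re w$. Now (\ref{Phi}) follows from (\ref{pair}) and the bound $|K_j(\zeta)|\le C(|\zeta|^{-1}+|\zeta|^{-1/2})e^{-\Re\zeta}$ for $j=0,1$ and $\Re\zeta>0$.

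By analytic continuation, $\Phi$ is the Laplace transform of $q_A(x,\cdot)$ for $\Re z>0$. The inversion line $\Re z=\rho^2/2$ is a hyperbola in the $w$-plane. Between it and the line $\Re w=\rho$, the integrand of $\I\Phi$ decays exponentially in $|w|$ by (\ref{Phi}). So the contour may be moved to that line.\qed

The series of $K_0$ \cite[Chapter 5]{Le} gives
\begin{equation}\label{series}
K_0(wr)=L-\lg r+Q_w(r),\qquad Q_w(r)=z\big(Lk_1(r)+k_0(r)\big)+\varphi(wr),
\end{equation}
where $k_1(r)=\frac12r^2$, $k_0(r)=\frac12r^2(1-\lg r)$ and
$$\varphi(\zeta)=\sum_{j\ge2}\frac{(\zeta/2)^{2j}}{(j!)^2}\Big(1+\frac12+\dots+\frac1j-\lg\frac{e^\ga\zeta}2\Big).$$
Using the series for $|\zeta|\le1$, and (\ref{series}) with the boundedness of $K_0,K_0',K_0''$ for $|\zeta|\ge1$, we get for $\Re\zeta>0$, $\Re w>0$ and $r>0$
\begin{equation}\label{phi}
|\varphi'(\zeta)|\le C|\zeta|^2,\qquad|\varphi''(\zeta)|\le C|\zeta|,\qquad|Q_w(r)|\le C|w|r.
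\end{equation}
Put $\HH_0=\{\nu\in\HH:\nu(1)=0\}$.

\begin{Lem}\label{low}
There is an absolute $\e_0>0$ such that for $\Re w>0$ and $|w|\le\e_0$ we have $\mu_w=\pi D^{-1}(\mu+\nu_w)$, where $\nu_w\in\HH_0$ and
$$\nu_w=z(L\nu^1+\nu^0)+O(|zL|^2)\ \mbox{ in }\HH,\qquad D=g+z(d_1L+d_0)+O(|zL|^2).$$
Here $\nu^j\in\HH_0$ and $d_j\in{\bf R}$ do not depend on $w$, and $\|\nu^j\|+|d_j|\le C$.
\end{Lem}

\pf For a radial function $k$, let $[k]$ be the sum of its $C^1$ and $W^{2,1}$ norms on $\{|y|<3\}$, and write $k(\nu,\nu')=\iint k(|y-y'|)\nu(dy)\nu'(dy')$. Then
\begin{equation}\label{kern}
|k(\nu,\nu')|\le C[k]\,\|\nu\|\|\nu'\|,\qquad|k(\mu,\nu)|\le C[k]\,\|\nu\|,\qquad|k(\mu,\mu)|\le[k].
\end{equation}
The first bound holds because the Fourier transform of a smooth cut-off of $k$ is at most $C[k]/(1+|\cdot|^2)$. The second follows from (\ref{pair}), since $\|k*\mu\|_{C^1}\le[k]$. The norms $[k_0]$, $[k_1]$, $[Q_1]$ are finite. For small $|w|$ we have $[\varphi(w\,\cdot)]=O(|z^2L|)$, and so $[Q_w]=O(|zL|)$.

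Let $\E_0$ be the form with kernel $-\lg r$. By (\ref{series}),
$$\E_w(\nu,\nu')=L\nu(1)\nu'(1)+\E_0(\nu,\nu')+Q_w(\nu,\nu'),$$
so $\E_0$ extends boundedly to $\HH$. For $\nu\in\HH_0$ we get $\E_0(\nu,\bar\nu)=\lim_{w\downarrow0}\E_w(\nu,\bar\nu)\ge\|\nu\|^2$. By Frostman's theorem, $\E_0(\mu,\nu)=\ell\,\nu(1)$ for all $\nu\in\HH$.

Consequently, for small $|w|$ the equation
$$(\E_0+Q_w)(\nu_w,\nu)=-Q_w(\mu,\nu)\qquad(\nu\in\HH_0)$$
has a solution $\nu_w\in\HH_0$ given by a Neumann series. By (\ref{kern}) it has the stated expansion, with $\nu^j$ defined by $\E_0(\nu^j,\nu)=-k_j(\mu,\nu)$ on $\HH_0$. The functional $\E_w(\mu+\nu_w,\cdot)$ vanishes on $\HH_0$, and its value at $\mu$ is
$$D:=g+Q_w(\mu,\mu)+Q_w(\nu_w,\mu).$$
This has the stated expansion, with $d_j=k_j(\mu,\mu)$. As $1\le|L|\le|g|$, we have $D=g(1+O(|z|))\ne0$. Hence $\pi D^{-1}(\mu+\nu_w)$ solves (\ref{var}).\qed

We take $\e\le\e_0/3$. For $v\le\e$, the measure $\mu+\nu_v$ is a probability measure, and its barycentre is $O(v^2|\lg v|)=O(v)$. Since $p_t(x-y)=p_t(x)e^{x\cdot y/t-y^2/2t}$, it follows that
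\begin{equation}\label{smallv}
\int p_t(x-y)\mu_v(dy)=\frac{\pi p_t(x)}\la\Big[1+O\Big(v^2+\frac1t\Big)\Big]\qquad(v\le\e,\ t\ge1).
\end{equation}

\subsection{The case $\sqrt t\le|x|<\e t$}

Here $t\ge C_0$, $\xi\ge1$ and $\la\ge\lg(1/\e)$. By Lemma \ref{LA} we may suppose $\Theta(\xi,\la)\ge\frac12$. Since $K_0$ has no zeros in the right half plane, the function
$$\Psi(w)=g\,\Phi(w)/K_0(w|x|)$$
is holomorphic there. We first show that
\begin{equation}\label{Psi}
\Psi(w)=1+O(|w|^2)\qquad(\Re w\ge v/2,\ |w|\le\e_0).
\end{equation}
Put $f_w(y)=K_0(w|x-y|)/K_0(w|x|)$, so that $\Psi=(g/D)(\mu+\nu_w)(f_w)$. We have $|x|\Re w\ge\xi^2/2\ge\frac12$, and $|K_j(\zeta)|\asymp|\zeta|^{-1/2}e^{-\Re\zeta}$ for $\Re\zeta\ge\frac14$ and $j=0,1,2$. Hence $|\nabla^jf_w|\le C|w|^j$ on $|y|\le\frac32$ for $j\le2$. As $\mu$ is centred and $f_w(0)=1$, we get $\mu(f_w)=1+O(|w|^2)$. Also $\nu_w(f_w)=\nu_w(f_w-1)=O(|w|^3|L|)$, and $g/D=1+O(|w|^2)$. This proves (\ref{Psi}).

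Now integrate along $w=v+i\eta/\sqrt t$. The substitution $\zeta=w\sqrt t$ gives
\begin{equation}\label{saddle}
q_A(x,t)=\frac{\pi p_t(x)}\la\int_{-\infty}^\infty\Psi\Big(v+\frac{i\eta}{\sqrt t}\Big)G(\eta)\frac{e^{-\eta^2/2}}{\sqrt{2\pi}}\,d\eta,
\end{equation}
with the function $G$ of Lemma \ref{LA}. By that lemma, $G(\eta)=1+O((1+\eta^2)/\xi)$, and the integral in (\ref{saddle}) equals $\Theta(\xi,\la)$ when $\Psi$ is replaced by $1$.

Apply Cauchy's estimates to $\Psi-1$ on discs of radius $v/2$. By (\ref{Psi}) they give $\Psi'(v)=O(v)$, and $\Psi''(w)=O(|w|^2/v^2)=O(1+\eta^2)$ for $|\eta|\le\lg t$. Thus for these $\eta$
$$\Psi\Big(v+\frac{i\eta}{\sqrt t}\Big)=\Psi(v)+\frac{i\eta}{\sqrt t}\Psi'(v)+O\Big(\frac{1+\eta^4}t\Big).$$
For $|\eta|>\lg t$, the bounds (\ref{Phi}) and $|g|\le(1+\ell)(1+|L|)$ show that the remainder in this formula is at most $Ct^2(1+|\eta|)^6$. So that range contributes $O(1/t)$ to the integral. Because $\eta$ is odd, the linear term contributes only $O(vt^{-1/2}\xi^{-1})=O(1/t)$. Since $\pi\Psi(v)/\la=\mu_v(f_v)$ and $\Psi(v)\asymp1$, we obtain
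\begin{equation}\label{mid}
q_A(x,t)=\Theta(\xi,\la)\,p_t(x)\,\mu_v(f_v)\,[1+O(1/t)].
\end{equation}

It remains to replace $f_v$ by the Gaussian factor. Put $\psi(r)=\lg(e^{vr}K_0(vr))$. The formula $e^\zeta K_0(\zeta)=\int_0^\infty e^{-s}[s(s+2\zeta)]^{-1/2}ds$ shows that $\psi'(r)=O(1/r)$ and $\psi''(r)=O(1/r^2)$. For $y\in A$ we have $|x-y|=|x|-x\cdot y/|x|+O(1/|x|)$. Using $v/|x|=1/t$ and $x^{-2}\le1/t$, we find
$$f_v(y)=e^{-v(|x-y|-|x|)+\psi(|x-y|)-\psi(|x|)}=e^{x\cdot y/t-y^2/2t}-\psi'(|x|)\frac{x\cdot y}{|x|}+O\Big(\frac1t\Big).$$
The integral of the middle term against $\mu+\nu_v$ is $O(v/|x|)=O(1/t)$. Hence
$$p_t(x)\mu_v(f_v)=\int p_t(x-y)\mu_v(dy)\,[1+O(1/t)].$$
Finally $e_A(x)/b=1+O(1/t)$ by (\ref{Delta}), so (\ref{mid}) gives (\ref{main}).

\subsection{The case $2\le|x|\le\sqrt t$}

In this range $v^2\le1/t$, and $q^*=\pi p_t(x)\Theta(\xi,\la)/\la$ by Lemma \ref{LB}. In view of (\ref{smallv}), the following lemma completes the proof of Theorem \ref{thm1}.

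\begin{Lem}\label{inner}
If $t\ge C_0$ and $2\le|x|\le\sqrt t$, then $q_A(x,t)=b^{-1}e_A(x)\,q^*(x,t)\,[1+O(1/t)]$.
\end{Lem}

\pf We integrate along $w=(1+i\eta)/\sqrt t$, and write $O^*(X)$ for $O((1+|\eta|)^CX)$. First let $|\eta|\le\lg t$. Then Lemma \ref{low} applies, and
$$z=O^*(1/t),\qquad|L|\asymp\lg t,\qquad|g|\asymp T,\qquad t^{-1}(\lg t)^2\le C\xi,$$
the last because $\xi\ge2/\sqrt t$. By (\ref{series}),
$$K_0(w|x-y|)=K_0(w|x|)+f_0(y)+z\big(Lf_1(y)+f_2(y)\big)+f_3(y).$$
Here $f_0,f_1,f_2,f_3$ are the increments, from $r=|x|$ to $r=|x-y|$, of $-\lg r$, $k_1(r)$, $k_0(r)$ and $\varphi(wr)$, respectively.

We have $\mu(f_0)=-\Delta$. Since $\mu$ is centred, the other integrals are controlled by second derivatives. With (\ref{phi}) this gives
$$\mu(f_1)=O(1),\qquad\mu(f_2)=O(\lg|x|),\qquad\mu(f_3)=O(|w|^3|x|)=O^*(\xi/t).$$
Moreover $\|f_0\|_{C^1}\le C$ and $\|z(Lf_1+f_2)+f_3\|_{C^1}=O^*(\xi t^{-1/2}\lg t)$. Lemma \ref{low} and (\ref{pair}) now give
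$$(\mu+\nu_w)\big(K_0(w|x-\cdot|)\big)=K_0(w|x|)-\Delta+z(n_1L+n_0)+O^*(\xi/t),$$
where $n_1=O(1)$ and $n_0=O(\lg|x|)$ do not depend on $w$.

By (\ref{series}) and (\ref{phi}), $K_0(w|x|)-\Delta=g-e_A(x)+O^*(\xi)$, and this is $O^*(T)$. Also
$$\frac1D=\frac1g-\frac{z(d_1L+d_0)}{g^2}+O\bigg(\frac{|zL|^2}{T^2}\bigg).$$
Multiplying out, we obtain
\begin{equation}\label{PhiM}
\Phi(w)=\frac{K_0(w|x|)-\Delta}g+zV+O^*\Big(\frac\xi{tT}\Big),
\end{equation}
where
$$V=\frac{n_1L+n_0}g-\frac{(g-e_A(x))(d_1L+d_0)}{g^2}.$$
By (\ref{xib}) below, $\xi\le Cb/T$. So the remainder in (\ref{PhiM}), taken over $|\eta|\le\lg t$, contributes $O(b/(t^2T^2))$ to $\I\Phi$.

Next let $|\eta|>\lg t$. On the whole line $|g|\ge c$, since either $|w|\le\frac12$ or $|\arg w|\ge\pi/3$. Hence $1/|g|\le C(1+|L|)/(1+\ell)$. Note also that $g-e_A(x)=L-\lg|x|-\Delta$. Together with (\ref{Phi}), this shows that $\Phi$ and the two explicit terms of (\ref{PhiM}) are all $O^*(t^C/(1+\ell))$. The contribution of this range to the remainder is therefore $O(t^{-3}/(1+\ell))$. This is again $O(b/(t^2T^2))$, because $T\le C(1+\ell)\lg t$ and $b\ge c(1+\ell)$.

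Substituting $L=g-\ell$, we see that $V=\beta_0+\beta_1/g+\beta_2/g^2$ with coefficients independent of $w$, where $\beta_1=O(b)$ and $\beta_2=O(b(1+\ell))=O(bT)$. So $\I[zV]=O(b/(t^2T^2))$ by (\ref{Ig}). Lemma \ref{LB} now yields
$$q_A(x,t)=q^*(x,t)+2\Delta\,\k W(\k t)+O\Big(\frac b{t^2T^2}\Big).$$
By (\ref{qW}), $2\k W(\k t)=q^*/b+O(\xi^2/(tT^2))$, and $\Delta\xi^2=O(1/t)$ by (\ref{Delta}). Since $q^*\asymp b/(tT^2)$ and $b+\Delta=e_A(x)\asymp b$, the lemma follows.\qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\noindent{\it Proof of Theorem \ref{thm2}.} For $2\le|x|\le\sqrt t$, formula (\ref{near}) follows from Lemma \ref{inner} and (\ref{qW}). Let $x\in\Omega:=\{|y|<2\}\setminus A$. The strong Markov property gives
\begin{equation}\label{markov}
q_A(x,t)=q_A^\circ(x,t)+E_x\big[q_A(B_\tau,t-\tau);\ \tau'<\sigma_A,\ \tau<t\big].
\end{equation}
Put $h(x)=P_x[\tau'<\sigma_A]$. The function $e_A$ is bounded and harmonic in $\Omega$, and tends to zero at the regular points of $A$. Hence, by (\ref{Delta}),
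\begin{equation}\label{eh}
e_A(x)=E_x[e_A(B_\tau);\tau'<\sigma_A]\asymp(1+\ell)h(x).
\end{equation}
If $h(x)=0$ there is nothing to prove about the second term of (\ref{markov}), so suppose $h(x)>0$.

We use the theorem of Cranston and McConnell \cite{CM}: in any planar domain, the expected lifetime of Brownian motion conditioned by a positive harmonic function is at most an absolute constant times the area, for every starting point. By the Markov property the lifetime then has an exponential tail. Applied to $h$ on the component of $\Omega$ containing $x$, this gives
\begin{equation}\label{CMc}
E_x[\tau;\tau'<\sigma_A]\le Ch(x),\qquad P_x[\tau>s,\ \tau'<\sigma_A]\le Ce^{-cs}h(x).
\end{equation}

For $|y|=2$ and $0\le s\le t/2$, the case already proved and (\ref{mom}) below give
$$q_A(y,t-s)=2e_A(y)\,\k W(\k t)\,[1+O((1+s)/t)].$$
By (\ref{eh}) and (\ref{CMc}), the event $\tau\le t/2$ therefore contributes $2e_A(x)\k W(\k t)[1+O(1/t)]$ to the expectation in (\ref{markov}).

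For $|y|=2$ and any $s>0$, Lemma \ref{apriori} with $\rho=s^{-1/2}$ gives
$$q_A(y,s)\le\frac C{1+\ell}(1+\rho)^5e^{-\rho/2}\le\frac C{1+\ell}.$$
So the event $\tau>t/2$ contributes at most $Ce^{-ct}e_A(x)/(1+\ell)^2\le Ce_A(x)/(t^2T^2)$. Since $\k W(\k t)\asymp1/(tT^2)$, this proves (\ref{near}), after an increase of $C_0$.

Finally let $H$ be minus one half of the Dirichlet Laplacian of $\Omega$. Its spectrum lies in $[c,\infty)$, by comparison with the disc of radius $2$. We have $P_x[t<\sigma_A<\tau']=e^{-tH}(1-h)(x)$, so that
$$q_A^\circ(\cdot,t)=e^{-H}e^{-H}\,He^{-(t-2)H}(1-h).$$
For $t\ge3$ the function $He^{-(t-2)H}(1-h)$ has $L^2$ norm at most $Ce^{-ct}$. The operator $e^{-H}$ maps $L^2$ into $L^\infty$ with norm at most $1$, and $e^{-H}1(x)=P_x[\tau>1]$. This gives the bound on $q_A^\circ$.\qed

\noindent{\it Proof of Theorem \ref{thm3}.} Formula (\ref{cap}) follows from Theorem \ref{thm1}, (\ref{smallv}) and the identity $q^*=\pi p_t(x)\Theta(\xi,\la)/\la$. The same identity and Lemma \ref{LA} give (\ref{exp1}).

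For (\ref{exp2}), put $u=y/t$ in (\ref{qstar}) and $Y=\lg y+i\pi$. Then
$$\frac\pi{[\lg(u/\k)]^2+\pi^2}=\Im\frac1{T-Y}=\sum_{n=1}^N\frac{\Im Y^n}{T^{n+1}}+\Im\frac{Y^{N+1}}{T^{N+1}(T-Y)}.$$
Since $T/|T-Y|\le1+|Y|/\pi$, the last term is $O(|Y|^{N+2}T^{-N-2})$. For $\xi\le1$ the numerator in (\ref{qstar}) is $O(b(1+y))$, and integration gives (\ref{exp2}).\qed

\section{Appendix}

Parts (A) and (B) do not depend on Sections 2 and 3, apart from notation.

\medskip\noindent
(A) {\it The function $\Theta$.} Let $\chi(\zeta)=(2\zeta/\pi)^{1/2}e^\zeta K_0(\zeta)$, which is $1+O(1/|\zeta|)$ for $\Re\zeta\ge1$. Put
$$X=\lg(1+i\eta/\xi),\qquad G(\eta)=\frac\la{\la-X}\,e^{X/2}\chi(\xi^2+i\xi\eta).$$

\begin{Lem}\label{LA}
Let $\xi,\la\ge1$. Then $\Theta(\xi,\la)=(2\pi)^{-1/2}\int G(\eta)e^{-\eta^2/2}d\eta$ and $G(\eta)=1+O((1+\eta^2)/\xi)$. Moreover
$$\Theta(\xi,\la)=\sum_{n=0}^{N-1}c_n\la^{-n}+O_N((\xi\la)^{-N}),$$
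with $c_n$ as in Theorem \ref{thm3}. In particular $\Theta(\xi,\la)=1+O((\xi\la)^{-2})$.
\end{Lem}

\pf The first formula is (\ref{Theta}) with $\zeta=\xi+i\eta$. We have $|X|\le|\eta|/\xi$. Also $|\la-X|\ge c$, because either $\Re X\le\lg2$ or $|\Im X|\ge\pi/3$. These bounds give the estimate of $G$. They also give the expansion, through
$$\frac\la{\la-X}=\sum_{n<N}\Big(\frac X\la\Big)^n+\Big(\frac X\la\Big)^N\Big(1+\frac X{\la-X}\Big).$$
The coefficient $c_n$ is the $n$th derivative at $0$ of the entire function
$$Z(s)=\frac{e^{\xi^2/2}}{\pi i}\int_{\xi-i\infty}^{\xi+i\infty}K_0(\xi\zeta)(\zeta/\xi)^se^{\zeta^2/2}\zeta\,d\zeta.$$
Put $\alpha=\xi^2/2$. The function $2K_0(\xi\sqrt{2z})$ is the Laplace transform of $r^{-1}e^{-\alpha/r}$, and $z^{-\beta}$ is that of $r^{\beta-1}/\Gamma(\beta)$. Hence, for $\beta>0$,
$$Z(-2\beta)=\frac{e^\alpha\alpha^\beta}{\Gamma(\beta)}\int_0^1(1-r)^{\beta-1}e^{-\alpha/r}\frac{dr}r.$$
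The substitution $r=1/(1+y/\alpha)$ turns this into (\ref{gen}). The right side of (\ref{gen}) is $1-\beta^2\int_0^\infty y^{-1}e^{-y}\lg(1+y/\alpha)\,dy+O(\beta^3)$ as $\beta\downarrow0$, which gives $c_0,c_1,c_2$.\qed

\noindent
(B) {\it The function $q^*$.} The computation along the imaginary axis and the estimate (\ref{qW}) follow \cite{U1}.

\begin{Lem}\label{LB}
Let $t\ge C_0$ and $|x|\ge2$. Then $q^*=\I[K_0(w|x|)/g]$, and this equals $\pi p_t(x)\Theta(\xi,\la)/\la$ if $\la>0$. Furthermore $\I[z]=0$ and
\begin{equation}\label{Ig}
\I\Big[\frac1g\Big]=-2\k W(\k t),\quad\I\Big[\frac zg\Big]=\frac{2+O(1/T)}{t^2T^2},\quad\I\Big[\frac z{g^2}\Big]=O\Big(\frac1{t^2T^3}\Big).
\end{equation}
If $\xi\le1$, then
\begin{gather}
\xi\le Cb/T,\label{xib}\\
q^*=2b\,\k W(\k t)\,[1+O(\xi^2)],\qquad q^*\asymp b\,\k W(\k t)\asymp\frac b{tT^2}.\label{qW}
\end{gather}
\end{Lem}

\pf For each function $F$ in the statement we may let $\rho\downarrow0$, which gives
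$$\I F=-\frac1\pi\int_0^\infty\Im F(i\sqrt{2u})\,e^{-tu}du.$$
At $w=i\sqrt{2u}$ we have $z=-u$ and $g=-\frac12(l+i\pi)$, where $l=\lg(u/\k)$. Also $K_0(iy)=-\frac\pi2(Y_0(y)+iJ_0(y))$ for $y>0$. Since $2\lg(e^\ga|x|\sqrt{2u}/2)=l+2b$, we obtain $\I[K_0(w|x|)/g]=q^*$. Taking $\rho=v$ instead gives the expression through $\Theta$.

With $y=tu$ we have $l=\lg y-T$. Hence $T/|l+i\pi|\le2+|\lg y|$ and
\begin{equation}\label{den}
\frac{T^2}{l^2+\pi^2}=1+O\bigg(\frac{(1+|\lg y|)^4}T\bigg).
\end{equation}
It follows that
\begin{equation}\label{mom}
\int_0^\infty\frac{u^je^{-tu}}{l^2+\pi^2}\,du=\frac{1+O(1/T)}{t^{j+1}T^2}\qquad(j=0,1).
\end{equation}
For $j=0$ the left side is $\k W(\k t)$. Now (\ref{Ig}) follows from $\Im g^{-1}=2\pi/(l^2+\pi^2)$ and $\Im g^{-2}=O(|l+i\pi|^{-3})$.

Let $\xi\le1$. We have $T\le2b+2\lg(1/\xi)$ and $b\ge\lg2$, which gives (\ref{xib}). Both $J_0(y)-1$ and $S(y)$ are $O(y^2)$ for $y>0$. So (\ref{qstar}) and (\ref{mom}) give the first part of (\ref{qW}). Finally, (\ref{den}) and $\int_0^\infty J_0(\xi\sqrt{2y})e^{-y}dy=e^{-\xi^2/2}$ give
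$$tT^2q^*=2be^{-\xi^2/2}+O(b/T+\xi^2).$$
By (\ref{xib}) the error is $O(b/T)$, which proves the second part.\qed

\noindent
(C) {\it Sharpness of the error term.} Let $A$ be the unit circle and fix $|x|\ge2$. Then $\Phi(w)=K_0(w|x|)/K_0(w)$, and (\ref{series}) gives, for small $w$,
$$\Phi(w)-\frac{K_0(w|x|)}g=-\frac z2\Big(1+\frac{1-b}g-\frac b{g^2}\Big)+O(|z|^2).$$
Invert this as in Lemma \ref{inner}, using (\ref{Ig}) and (\ref{qW}). As $t\to\infty$ we get
$$q_A=q^*\Big[1+\frac{b-1}{2bt}+o(1/t)\Big].$$
The leading term of (\ref{disc}) is $q^*e^{-1/2t}\la/K_0(v)=q^*[1-1/(2t)+o(1/t)]$. So the last factor in (\ref{disc}) equals
$$1+\Big(1-\frac1{2b}\Big)\frac1t+o\Big(\frac1t\Big),$$
and the coefficient of $1/t$ is positive because $b\ge\lg2>\frac12$.

As $t\downarrow0$, Lemma 4 of \cite{BMR} gives $q_A\sim(|x|-1)(2\pi t^3|x|)^{-1/2}e^{-(|x|-1)^2/2t}$. The last factor in (\ref{disc}) then tends to $1-1/|x|$. Thus neither $R^2/t$ nor $R/|x|$ can be replaced in (\ref{main}) by a quantity of smaller order.

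\end{document}
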